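\documentclass[10pt]{amsart}
\usepackage[top=1.5in, bottom=1.5in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ave}[1]{\langle #1 \rangle}
\newcommand{\inn}[2]{\langle #1 , #2 \rangle}
\newcommand{\tn}[1]{\| #1 \|_{\bT}}
\newcommand{\Kedge}{K_{\mathrm{edge}}}
\newcommand{\Kper}{K_{\mathrm{per}}}
\newcommand{\Kerr}{K_{\mathrm{err}}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
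\numberwithin{equation}{section}

\begin{document}

\title[Sparse bounds without the circle method]{Sparse Bounds for the Discrete Quadratic Phase Hilbert Transform without the Circle Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesler and Mena proved that convolution on $\bZ$ with the kernel $e^{2\pi i\alpha m^2}/m$ satisfies an $(r,r)$ sparse bound, uniformly in $\alpha$, for some $r<2$. We give a short elementary proof, which works for every $r>1$. It uses one Weyl sum estimate and the ordinary Hilbert transform acting on residue classes. Uniform weighted inequalities follow for all Muckenhoupt weights.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=e^{2\pi i t}$. For $\alpha\in\bT$ and finitely supported $f:\bZ\to\bC$, put
$$
H^\alpha f := K^\alpha * f, \qquad K^\alpha(m):=\frac{e(\alpha m^2)}{m}\quad (m\neq 0), \qquad K^\alpha(0):=0 .
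$$
These operators are bounded on $\ell^p$ uniformly in $\alpha$, by Arkhipov and Oskolkov \cite{AO} for $p=2$ and by Pierce \cite{Pierce} for $1<p<\infty$. Our subject is a stronger estimate, in terms of sparse forms.

An interval is a finite set $I$ of consecutive integers, and $3I$ is the union of $I$ and its two adjacent translates. Set $\ave{f}_{I,r}:=(|I|^{-1}\sum_{n\in I}|f(n)|^r)^{1/r}$. Call a collection $\cS$ of intervals \emph{sparse} if there are pairwise disjoint sets $E_S\subset S$, $S\in\cS$, with $|E_S|\ge |S|/6$. (Such a collection is $\rho$-sparse in the sense of \cite{KM} for all $\rho<1/6$. As usual, the value of the constant is immaterial.) The sparse norm $\|T:(r,r)\|$ is the least $C$ such that
$$
|\inn{Tf}{g}|\le C\sup_{\cS\text{ sparse}}\ \sum_{S\in\cS}|S|\,\ave{f}_{S,r}\ave{g}_{S,r}
$$
for all finitely supported $f,g$. It obeys the triangle inequality. We identify a kernel with its convolution operator.

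\begin{prior}[Kesler and Mena \cite{KM}]\label{t:KM}
For some $r\in(1,2)$, the norms $\|H^\alpha:(r,r)\|$ are bounded uniformly in $\alpha\in\bT$.
\end{prior}

We give a simpler proof of this theorem, which also removes the restriction on $r$.

\begin{theorem}\label{t:main}
For every $1<r<2$,
$$
\sup_{\alpha\in\bT}\|H^\alpha:(r,r)\|<\infty .
$$
\end{theorem}

An $(r,r)$ sparse bound implies boundedness on $\ell^p(w)$ when $r<p<r'$ and $w\in A_{p/r}\cap RH_{(r'/p)'}$; see \cite[\S 6]{BFP}. Any given $A_p$ weight lies in this class once $r$ is close enough to $1$. This gives the following consequence.

\begin{corollary}
If $1<p<\infty$ and $w\in A_p$, then $\sup_\alpha\|H^\alpha:\ell^p(w)\to\ell^p(w)\|<\infty$.
\end{corollary}

Sparse bounds grew out of Lerner's work on the $A_2$ theorem \cite{Lerner}. They were extended to oscillatory singular integrals by Lacey and Spencer \cite{LS}, and to discrete Radon transforms by Culiuc, Kesler and Lacey \cite{CKL} and by Anderson, Hu and Roos \cite{AHR}. The only earlier proof of Theorem \ref{t:KM} known to us is that of \cite{KM}. It splits the multiplier into major and minor arcs, using approximation lemmas of Krause and Lacey \cite{KL}. The major arcs then require Gauss sum estimates, a Hilbert space valued form of the theorem of \cite{LS}, and a multi-frequency lemma adapted from \cite{CKL}.

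None of these tools is needed here, because we cut the kernel rather than the multiplier. The integers are divided into shells, indexed by $s\ge1$, on which Weyl sums gain a factor $2^{-s/4}$. Apart from $O(s)$ dyadic scales, the phase is essentially periodic on the $s$-th shell. The periodic part of the kernel is the convolution of a single period, which supplies the gain, with a Hilbert kernel along the multiples of the period, which does not oscillate. The only results we take for granted are the Riesz--Thorin theorem, the Hardy--Littlewood maximal theorem, Dirichlet's approximation theorem, and the $\ell^r$ boundedness of the truncated Hilbert transform.

Several ideas are borrowed. Stein and Wainger \cite{SW}, and then Pierce \cite{Pierce}, proved $\ell^2$ and $\ell^p$ bounds by sorting scales according to rational approximations of the phase and factoring the main term into a Gauss sum operator and a singular integral. Our shells are essentially the level sets of Krause's coefficient norm \cite{Krause}. Vector valued sparse bounds already appear in \cite{CKL,KM}, with coordinates indexed by frequencies. Two choices account for the brevity of the present argument. We take the period at least as long as the inner radius of the shell, so that one Weyl estimate serves for every piece. We also index the coordinates by residue classes and measure them in $\ell^r$, so that nothing is lost on returning to scalar functions.

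Three standard lemmas are stated and proved in \S\ref{s:prelim}. In \S\ref{s:decomp} we decompose the kernel and reduce Theorem \ref{t:main} to two estimates, which are proved in \S\ref{s:single} and \S\ref{s:periodic}. A closing remark treats phases of higher degree.

\section{Preliminaries}\label{s:prelim}

Fix $1<r<2$ and let $\theta:=2/r'\in(0,1)$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on $r$. We write $\tn{x}$ for the distance from $x$ to $\bZ$, and $\widehat G(\beta)=\sum_m G(m)e(-\beta m)$.

The first lemma is the usual estimate for a single scale; compare \cite{LS} and \cite[Proposition 2.4]{CKL}.

\begin{lemma}\label{l:single}
Let $N\ge1$ be an integer and $I_k:=\bZ\cap[kN,(k+1)N)$. Suppose that $G$ is supported in $[-N,N]$, with $|G|\lesssim 1/N$ and $|\widehat G|\lesssim\eps$. Then
$$
|\inn{G*f}{g}|\lesssim \eps^{\theta}N\sum_{k\in\bZ}\ave{f}_{I_k,r}\ave{g}_{3I_k,r},
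\qquad\text{and hence}\qquad \|G:(r,r)\|\lesssim\eps^\theta .
$$
\end{lemma}

\begin{proof}
Convolution with $G$ has norm $O(1/N)$ from $\ell^1$ to $\ell^\infty$, and norm $O(\eps)$ on $\ell^2$. By Riesz--Thorin, its norm from $\ell^r$ to $\ell^{r'}$ is $O(\eps^\theta N^{1-2/r})$. Apply this to $G*(f\one_{I_k})$, which is supported in $3I_k$, and sum over $k$. The collection $\{3I_k\}$ is sparse.
\end{proof}

Taking $\eps=1$ and using homogeneity, we see that any $G$ supported in $[-N,N]$ satisfies
\begin{equation}\label{e:trivial}
\|G:(r,r)\|\lesssim N\|G\|_\infty .
\end{equation}

For integers $1\le a\le b$, let $h(\ell):=1/\ell$ if $a\le|\ell|\le b$, and $h(\ell):=0$ otherwise. The next result is classical; see \cite{Riesz}, and \cite{HMW} for the truncations.

\begin{prior}\label{t:Riesz}
Convolution with $h$ is bounded on $\ell^r(\bZ)$, uniformly in $a$ and $b$.
\end{prior}

We need the corresponding sparse bound for functions with values in $\bC^L$. We equip this space with the $\ell^r$ norm, denoted by $|\cdot|$. Banach space valued bounds of this type are known \cite{HH,Lorist}. For completeness we give the proof, which is that of Lerner and Ombrosi \cite{LO}.

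\begin{lemma}\label{l:hilbert}
Let $F:\bZ\to\bC^L$ be finitely supported. There is a collection $\cJ$ of intervals, with pairwise disjoint subsets $E_J\subset J$ of size $|E_J|\ge|J|/2$, such that
$$
|h*F|\lesssim\sum_{J\in\cJ}\ave{F}_{3J,r}\one_J .
$$
The constant does not depend on $a$, $b$ or $L$.
\end{lemma}

\begin{proof}
Put $MF(x):=\sup_{I\ni x}\ave{F}_{I,r}$. For an interval $J$ whose length is a power of two, put $T_J:=h*(F\one_{3J})$ and $\lambda_J:=\ave{F}_{3J,r}$. Apply Theorem \ref{t:Riesz} in each coordinate, together with the weak type $(r,r)$ bound for $M$. This gives $C=C(r)$ such that, for every such $J$, the set
$$
\Omega_J:=\{x\in J:\ |T_J(x)|+M(F\one_{3J})(x)>C\lambda_J\}
$$
has at most $|J|/8$ elements.

Among the intervals obtained from $J$ by repeated bisection, select the maximal ones $P$ with $|P\cap\Omega_J|>|P|/4$. They are disjoint, they cover $\Omega_J$, and $\sum|P|\le|J|/2$. By maximality $|P\cap\Omega_J|\le|P|/2$, so each $P$ contains a point $z\notin\Omega_J\cup\Omega_P$. Since $\lambda_P\le M(F\one_{3J})(z)\le C\lambda_J$, both $T_J(z)$ and $T_P(z)$ are $O(\lambda_J)$.

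If $x\in P$ and $y\notin 3P$, then $|x-y|$ and $|z-y|$ exceed $|P|$ and are within a factor of two of each other. Therefore
$$
|h(x-y)-h(z-y)|\lesssim\frac{|P|}{|z-y|^2}+\frac{\one_{|z-y|\le 2a}}{a}+\frac{\one_{|z-y|\le 2b}}{b},
$$
where the last two terms account for the jumps of $h$. Summing against $|F(y)|$ over $y\in 3J\setminus 3P$ shows that the values of $T_J-T_P$ at $x$ and at $z$ differ by $O(M(F\one_{3J})(z))=O(\lambda_J)$. So $T_J-T_P=O(\lambda_J)$ on all of $P$, and
$$
|T_J|\one_J\le C'\lambda_J\one_J+\sum_P|T_P|\one_P
$$
with $C'=C'(r)$. Iterate this inequality, starting from an interval that contains the supports of $F$ and $h*F$, and take $E_J:=J\setminus\bigcup P$. The process stops because the lengths decrease.
\end{proof}

The only arithmetic input is Weyl's inequality, in a form without logarithms.

\begin{lemma}\label{l:weyl}
Let $N,Q\ge1$, and suppose that $\tn{q\alpha}\ge Q/N^2$ for all integers $1\le q\le Q$. Then, for all intervals $I\subset[-N,N]$ and all $\beta\in\bT$,
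$$
W:=\Big|\sum_{m\in I}e(\alpha m^2-\beta m)\Big|\lesssim Q^{-1/4}N .
$$
\end{lemma}

\begin{proof}
The case $q=1$ of the hypothesis gives $N^2/Q\ge2$. By Dirichlet's theorem there is a reduced fraction $p/q$ with $1\le q\le N^2/Q$ and $|q\alpha-p|<Q/N^2\le1/q$. The hypothesis forces $q>Q$, and hence $N>Q$.

For $1\le t\le q/2$ we have $\tn{t\alpha}\ge 1/q-t/q^2\ge1/(2q)$. So the points $t\alpha$ are $1/(2q)$-separated in $\bT$ as $t$ runs over any $\lceil q/2\rceil$ consecutive integers. Consequently, for $\eta>0$, at most $O((1+N/q)(1+q\eta))$ integers $|t|\le4N$ satisfy $\tn{t\alpha}\le\eta$. Expanding the square and summing the geometric series, we get
$$
W^2\lesssim\sum_{|t|\le2N}\min\big(N,\tn{2t\alpha}^{-1}\big)\lesssim N(1+N/q)(1+q\eta)+N/\eta .
$$
For $\eta=\sqrt Q/N$, the right side equals $N+N^2/q+q\sqrt Q+N\sqrt Q+N^2/\sqrt Q$. Each term is at most $N^2/\sqrt Q$.
\end{proof}

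\section{Decomposition of the kernel}\label{s:decomp}

Fix $\alpha$. Set $N_0:=1$ and, for $s\ge1$,
$$
\delta_s:=\min_{1\le q\le 2^s}\tn{q\alpha},\qquad N_s:=(2^s/\delta_s)^{1/2}\in[2^{s/2},\infty].
$$
This sequence is nondecreasing, so the shells $\{N_{s-1}\le|m|<N_s\}$ partition $\bZ\setminus\{0\}$. For given $f$ and $g$, only finitely many values of $K^\alpha$ enter $\inn{H^\alpha f}{g}$. It is therefore enough to prove that
\begin{equation}\label{e:shell}
\|K^\alpha\one_{A\le|m|<B}:(r,r)\|\lesssim s\,2^{-\theta s/4}
\end{equation}
whenever $s\ge1$, $A=N_{s-1}$, and $B$ is finite with $A<B\le N_s$. Theorem \ref{t:main} then follows by summing over $s$.

Fix such $s$, $A$ and $B$. The inner radius provides cancellation:
\begin{equation}\label{e:cancel}
\Big|\sum_{m\in I}e(\alpha m^2-\beta m)\Big|\lesssim2^{-s/4}N\qquad\text{for }N\ge A,\text{ intervals } I\subset[-N,N],\text{ and }\beta\in\bT .
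\end{equation}
This is trivial for $s=1$, and otherwise it is Lemma \ref{l:weyl} with $Q=2^{s-1}$.

The outer radius provides approximate periodicity. Choose $1\le q\le2^s$ with $\tn{q\alpha}=\delta_s\le2^s/B^2$. If $m\equiv u\pmod q$, then $q$ divides $m^2-u^2$, and so
\begin{equation}\label{e:period}
|e(\alpha m^2)-e(\alpha u^2)|\lesssim 2^sm^2/B^2\qquad\text{for }m\equiv u\ (\mathrm{mod}\ q)\text{ and }|u|\le|m|\le B .
\end{equation}

As the period we use the multiple $L:=q\lceil A\rceil$ of $q$, which satisfies $A\le L\le2^{s+1}A$. Write each integer uniquely as $m=u+L\ell$ with $0\le u<L$. Define the \emph{core} of the shell by
$$
\cC:=\{u+L\ell:\ 0\le u<L,\ a\le|\ell|\le b\},\qquad a:=2^s,\qquad b:=\lfloor 2^{-s}B/L\rfloor .
$$
It is empty if $b<a$. When $|\ell|\ge2$ we have $|L\ell|/2<|m|<2|L\ell|$. Hence
\begin{equation}\label{e:core}
2^{s-1}L<|m|<2^{1-s}B\qquad\text{for }m\in\cC,
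\end{equation}
and in particular $\cC$ lies in the shell $\{A\le|m|<B\}$. Now split
$$
K^\alpha\one_{A\le|m|<B}=\Kedge+\Kerr+\Kper ,
$$
where $\Kedge$ is the part outside $\cC$, and
$$
\Kper(u+L\ell):=\frac{e(\alpha u^2)}{L\ell}\,\one_{\cC}(u+L\ell),\qquad \Kerr:=K^\alpha\one_{\cC}-\Kper .
$$
The bound \eqref{e:shell} is the sum of the following two estimates:
\begin{align}
\|\Kedge+\Kerr:(r,r)\|&\lesssim s\,2^{-\theta s/4} &&\text{(single scale estimate)},\label{e:singleest}\\
\|\Kper:(r,r)\|&\lesssim2^{-\theta s/4}&&\text{(periodic estimate)}.\label{e:perest}
\end{align}

\section{Single scale estimate}\label{s:single}

We cut both kernels along the sets $\{N/2\le|m|<N\}$, where $N$ runs over the powers of two.

A point $m=u+L\ell$ outside $\cC$ has either $|\ell|<a$, or both $|\ell|\ge a$ and $|\ell|>2^{-s}B/L$. Thus every point in the support of $\Kedge$ satisfies
$$
A\le|m|<2^{2s+1}A\qquad\text{or}\qquad 2^{-s-1}B<|m|<B .
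$$
This support is a union of at most four intervals. So $\Kedge$ is a sum of $O(s)$ kernels $G=K^\alpha\one_I$, where $I$ is an interval in $\{N/2\le|m|<N\}$ and $N>A$. We have $|G|\le2/N$. As $1/m$ is monotone on $I$, summation by parts and \eqref{e:cancel} give $|\widehat G|\lesssim2^{-s/4}$. By Lemma \ref{l:single}, $\|\Kedge:(r,r)\|\lesssim s\,2^{-\theta s/4}$.

For $m=u+L\ell\in\cC$, the bound \eqref{e:period} gives
$$
|\Kerr(m)|\le\frac{|e(\alpha m^2)-e(\alpha u^2)|}{|m|}+\Big|\frac1m-\frac1{L\ell}\Big|
\lesssim\frac1{|m|}\Big(\frac{2^sm^2}{B^2}+\frac{L}{|m|}\Big).
$$
Apply \eqref{e:trivial} to each dyadic piece. By \eqref{e:core},
$$
\|\Kerr:(r,r)\|\lesssim\sum_{\substack{N\text{ a power of two}\\ 2^{s-1}L<N<2^{2-s}B}}\Big(\frac{2^sN^2}{B^2}+\frac LN\Big)\lesssim2^{-s}.
$$
This proves \eqref{e:singleest}.

\section{Periodic estimate}\label{s:periodic}

We may assume that $a\le b$. With $h$ as in \S\ref{s:prelim}, the definition of $\Kper$ says that $\Kper*f=G*Tf$, where
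$$
G(u):=\frac{e(\alpha u^2)}{L}\,\one_{0\le u<L},\qquad Tf(n):=\sum_{\ell}h(\ell)f(n-L\ell).
$$
Since $L\ge A$, the bound \eqref{e:cancel} gives $|\widehat G|\lesssim2^{-s/4}$. Lemma \ref{l:single} with $N=L$ and $I_k=\bZ\cap[kL,(k+1)L)$ then yields
\begin{equation}\label{e:blocks}
|\inn{\Kper*f}{g}|\lesssim2^{-\theta s/4}\,L\sum_k\ave{Tf}_{I_k,r}\ave{g}_{3I_k,r}.
\end{equation}

View the restriction of $f$ to $I_k$ as a vector,
$$
F(k):=L^{-1/r}\big(f(Lk+u)\big)_{0\le u<L}\in\bC^L .
$$
Then $|F(k)|=\ave{f}_{I_k,r}$ and $|h*F(k)|=\ave{Tf}_{I_k,r}$. Let $\cJ$ be the collection given by Lemma \ref{l:hilbert}, and for $E\subset\bZ$ write $\widetilde E:=\bigcup_{k\in E}I_k$. For $J\in\cJ$ we have $\ave{F}_{3J,r}=\ave{f}_{3\widetilde J,r}$. H\"older's inequality also gives $L\sum_{k\in J}\ave{g}_{3I_k,r}\lesssim|\widetilde J|\ave{g}_{3\widetilde J,r}$. Hence
$$
L\sum_k\ave{Tf}_{I_k,r}\ave{g}_{3I_k,r}
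\lesssim\sum_{J\in\cJ}\ave{F}_{3J,r}\;L\sum_{k\in J}\ave{g}_{3I_k,r}
\lesssim\sum_{J\in\cJ}|3\widetilde J|\,\ave{f}_{3\widetilde J,r}\ave{g}_{3\widetilde J,r}.
$$
The sets $\widetilde{E_J}\subset3\widetilde J$ are pairwise disjoint, and $|\widetilde{E_J}|\ge|3\widetilde J|/6$. So the intervals $3\widetilde J$ form a sparse collection. Together with \eqref{e:blocks}, this proves \eqref{e:perest} and completes the proof of Theorem \ref{t:main}.\qed

\begin{remark}
The phase was used only through \eqref{e:cancel} and \eqref{e:period}. Both extend to any real polynomial $\phi(m)=\sum_{i=2}^d\alpha_im^i$, with constants that also depend on $d$. (Constant and linear terms can be absorbed into $f$ and $g$.) Consider the condition
\begin{equation}\label{e:general}
\sum_{i=2}^d\tn{q\alpha_i}N^i\le2^s\qquad\text{for some }1\le q\le2^s .
\end{equation}
For $s\ge1$, let $N_s$ be the supremum of $1$ and of the numbers $N>0$ that satisfy \eqref{e:general}. Taking $q=1$ shows that $N_s\gtrsim2^{s/d}$. Condition \eqref{e:general} holds at $N=B$, and this gives \eqref{e:period}, because $q$ divides each $m^i-u^i$.

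In place of Lemma \ref{l:weyl}, use the following form of Weyl's inequality, which is contained in \cite[Theorem 3.2]{Krause}. There is $c=c(d)>0$ such that, if $N,s\ge1$ and \eqref{e:general} fails, then
$$
\Big|\sum_{m\in I}e(\phi(m)-\beta m)\Big|\lesssim(2^{-cs}+N^{-c})N
$$
for all $\beta$ and all intervals $I\subset[-N,N]$. For $s\ge2$, apply this with $(2N,s-1)$ in place of $(N,s)$. The result is \eqref{e:cancel} with $2^{-cs/d}$ in place of $2^{-s/4}$, and the rest of the proof is unchanged.

Thus Theorem \ref{t:main} holds for $e(\phi(m))/m$, with a bound that depends only on $r$ and $d$. For the Hilbert kernel, this answers the question on polynomial phases raised in \cite[\S1]{KM}.
\end{remark}

\end{document}
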